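\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the converse of Katz's theorem for index of rigidity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\h}{\mathfrak{h}}
\begin{document}
\maketitle

\section{Introduction}
\subsection{Regular systems and Euler integrals}

Fix distinct points $a_0,\ldots ,a_p\in\C$, $p\geq1$, and put
$\Sigma=\PP^1\setminus\{a_0,\ldots ,a_p\}$. A linear differential system of
rank $n$ with regular singularities at the $a_j$ defines a local system on
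$\Sigma$, i.e. a tuple of matrices $M_j\in GL(n,\C)$ with $M_0\cdots M_p=I$, up
to simultaneous conjugation.

Suppose that the $M_j$ are diagonalizable. Let $\sigma_{j1},\sigma_{j2},\ldots$
be the different eigenvalues of $M_j$ and $m_{j1},m_{j2},\ldots$ their
multiplicities. Let $J$ be the set of pairs $(j,k)$ which occur, and $\ee_{jk}$
the standard basis of $\Z^J$. The vector $\m=(m_{jk})$ is the {\em type} of the
tuple, and $n=\sum_k m_{jk}$ is the {\em rank} of the type. For types $\bb,\cc$
of ranks $n',n''$ (zero entries being allowed) set
\[ (\bb,\cc)=\sum_{j,k}b_{jk}c_{jk}-(p-1)n'n'' .\]
The {\em index of rigidity} is $\kappa=\kappa(\m)=(\m,\m)$. An irreducible tuple
depends on $2-\kappa$ accessory parameters. It is {\em rigid} if $\kappa=2$.

\begin{defi}
The type $\m$ is a {\em Simpson type} if $m_{0k}=1$ for all $k$, i.e. if $M_0$
has $n$ distinct eigenvalues. The eigenvalues are {\em independent} if the ratios
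$\sigma_{jk}/\sigma_{j1}$, $0\leq j\leq p$, $k\geq2$, are multiplicatively
independent.
\end{defi}

\begin{defi}
An irreducible local system on $\Sigma$ is {\em of Euler type} if its restriction
to some dense Zariski open set $U$ is a subquotient of a local system
$R^q\pi_*{\cal L}$. Here $\pi:Y\to U$ is a smooth morphism of complex algebraic
varieties and ${\cal L}$ is a local system of rank one on $Y$.
\end{defi}

This covers the equations solved by integrals
$\int f_1^{\mu_1}\cdots f_r^{\mu_r}\,\varphi$ over twisted cycles, with any
number of variables, algebraic $f_\nu$ and $\varphi$, and complex $\mu_\nu$.
Exponentials of abelian integrals of the first and third kinds are also allowed
in the integrand.

\subsection{Earlier results}

The Deligne-Simpson problem asks which conjugacy classes contain an irreducible
tuple. Simpson \cite{Si1} solved it for generic eigenvalues when one class has
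distinct eigenvalues. Kostov studied it and its weak version for other classes;
see \cite{Ko} for $\kappa=2$. The general solution is due to Crawley-Boevey and
Shaw \cite{CBS}, Crawley-Boevey and Hubery \cite{CBH}, and Shu \cite{Sh}.

These results say when the systems exist. For $\kappa=2$ one can also solve them.

\begin{tm}\label{katz}
(Katz, \cite{Ka}, Chapters 5 and 6.) An irreducible tuple with $\kappa=2$ is
obtained from a tuple of rank one by middle convolutions and twists by local
systems of rank one.
\end{tm}

This leads to integral representations and contiguity relations for rigid
equations, see \cite{Ha} and \cite{Os}. The converse question is whether, for
$\kappa\leq0$, {\em some} choice of the poles and of the accessory parameters
gives an equation with the same properties.

For special eigenvalues this does happen. Haraoka, Ochiai, Sasaki and Yoshida
\cite{HOSY1}, \cite{HOSY2} examined a third order equation with one accessory
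parameter. They found contiguity relations in codimension two in the space of
exponents, e.g. for the Dotsenko-Fateev equation, and found none for generic
exponents. The non-existence theorems of Landesman and Litt \cite{LL} go in a
different direction. They concern local systems of geometric origin on very
general curves whose genus is large compared with the rank.

\subsection{The main results}

We prove the converse of Theorem~\ref{katz} for all Simpson types. The rank, the
number and position of the poles, the multiplicities at $a_1,\ldots ,a_p$ and the
accessory parameters are arbitrary.

\begin{tm}\label{main}
An irreducible tuple of diagonalizable matrices, of a Simpson type and with
independent eigenvalues, is of Euler type if and only if its index of rigidity
equals $2$.
\end{tm}

The necessity follows from a more precise statement. It applies to roots of unity
as well, hence to the cohomology of all finite abelian covers of a given family
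at once.

\begin{tm}\label{uniform}
Fix $\pi:Y\to U$ and a Simpson type $\m$ with $\kappa\neq2$. There is a finite
set of non-trivial multiplicative relations between the ratios
$\sigma_{jk}/\sigma_{j1}$ with the following property. For all $q$ and all
${\cal L}$ of rank one, every irreducible local system of type $\m$ which is
generically a subquotient of $R^q\pi_*{\cal L}$ satisfies one of these relations.
\end{tm}

Write $\sigma_{jk}=\exp(-2\pi i\lambda_{jk})$ and let
\[ \h=\h(\m)=\{\lambda\in\C^J\mid \m\cdot\lambda=0\},\qquad
\m\cdot\lambda=\sum m_{jk}\lambda_{jk}, \]
be the space of {\em exponents}. The same method treats contiguity relations.

\begin{tm}\label{contig}
Consider an algebraic family of regular systems of a Simpson type $\m$ over an
irreducible variety ${\cal B}$, with exponents given by a dominant generically
finite map $\lambda:{\cal B}\to\h$. Suppose that for very general
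$\lambda^0\in\h$ the members with exponents in $\lambda^0+\Z^J$ define only
finitely many local systems. Then $\kappa=2$.
\end{tm}

The hypothesis holds if the family has contiguity relations for a lattice of
shifts of full rank. It also holds if the traces of the monodromy are algebraic
functions of the $\sigma_{jk}$, since finitely many traces determine an
irreducible tuple.

\begin{ex}
Let $p=2$, $n=6$. The types $(111111,222,42)$ and $(111111,222,33)$ have
$\kappa=2$ and $\kappa=0$. Both are realized by irreducible triples with
independent eigenvalues, see \cite{Si1}. All such triples of the first type are
of Euler type, and none of the second is. Thus the answer cannot be read off from
the rank and the number of exponents.
\end{ex}

\begin{rems}
None of the three hypotheses on the matrices in Theorem~\ref{main} can be
dropped. In the examples below the unspecified exponents are generic.

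1) The tensor product of two Gauss systems with disjoint sets of poles is of
Euler type and has independent eigenvalues. Its type is $(22,22,22,22,22,22)$,
and $\kappa=-16$.

2) The symmetric square of a Gauss system has the Simpson type $(111,111,111)$,
with $\kappa=0$. Its eigenvalues are not independent.

3) Pull back by $t\mapsto t^3$ the Gauss system with exponent differences
$1/3,0,\theta$ at $0,1,\infty$. After a twist one gets three non-trivial
unipotent matrices and one matrix with distinct eigenvalues. Here $\kappa=0$.
\end{rems}

\subsection{Plan of the proofs}

We let the exponents tend to infinity. The system then degenerates to an
algebraic curve, and the theorems become a statement about such curves.

Put $Q(t)=\prod_j(t-a_j)$ and let $K\supset\C$ be a field. A polynomial
\[ F=\xi^n+\varphi_1(t)\xi^{n-1}+\cdots+\varphi_n(t)\in K[t,\xi],\qquad
\deg\varphi_l\leq l(p-1), \]
defines a projective curve $C$ in the total space of
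$\Omega^1_{\PP^1}(a_0+\cdots+a_p)$. It carries the form $\eta=\xi\,dt/Q$. For
$\lambda\in K^J$ let $x_{jk}$ be the point $t=a_j$, $\xi=Q'(a_j)\lambda_{jk}$. We
say that $C$ is a {\em curve of type} $(\m,\lambda)$ if the points $x_{jk}$ are
distinct and $C$ has multiplicity at least $m_{jk}$ at $x_{jk}$.

A $1$-form of a finitely generated field over $\C$ is {\em logarithmic} if it is
a global section of $\Omega^1(\log D)$ for some smooth projective model and some
normal crossing divisor $D$.

\begin{defi}\label{linear}
A {\em family with linear periods} of a Simpson type $\m$ consists of

1) a vector space $V$ with coordinates $\mu_1,\ldots ,\mu_r$ and a linear
surjection $\lambda:V\to\h(\m)$;

2) a curve $C=\{F=0\}$ of type $(\m,\lambda)$ over $K=\C(V)$, with $F$
homogeneous in $(\xi,\mu)$; it is irreducible by Lemma~\ref{curves} below;

3) logarithmic forms $\omega_1,\ldots ,\omega_r$ of the field $K(C)$ over $\C$
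such that
\begin{equation}\label{eta}
\eta\equiv\mu_1\omega_1+\cdots+\mu_r\omega_r \pmod{d\mu_1,\ldots ,d\mu_r}.
\end{equation}
\end{defi}

Condition (\ref{eta}) is akin to the Horn-Kapranov uniformization of
discriminants \cite{Kap}. It is essential that $F$ depends rationally, and not
merely algebraically, on $\mu$. The heart of the paper is the following

\begin{prop}\label{key}
If a Simpson type admits a family with linear periods, then $\kappa=2$.
\end{prop}

The proof is by induction on the rank. We find a hyperplane over which the curve
breaks into two curves with linear periods. These are rigid by induction, and we
show that they meet in exactly one point.

\begin{prop}\label{euler}
If the conclusion of Theorem~\ref{uniform} fails for some $\pi$ and some Simpson
type $\m$, then $\m$ admits a family with linear periods.
\end{prop}

\begin{prop}\label{shift}
Under the hypotheses of Theorem~\ref{contig}, $\m$ admits a family with linear
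periods.
\end{prop}

The three propositions are proved in Section~\ref{proofs}. They imply
Theorems~\ref{uniform} and \ref{contig}, hence the necessity in
Theorem~\ref{main}.

The sufficiency follows from Theorem~\ref{katz}. Indeed, a middle convolution of
${\cal V}$ is a subquotient of the first direct image of
${\cal V}\otimes{\cal K}$ along a family of affine curves, where ${\cal K}$ is
the local system of $(t-s)^{\mu}$, $\mu\notin\Z$. The other direct images vanish.
So this functor is exact, and by the Leray spectral sequence middle convolution
preserves Euler type. Twists obviously preserve it.

\section{The technical tools}

\subsection{Spectral curves and logarithmic forms}

Given $\lambda$, let $S$ be the projective completion of the total space of
$\Omega^1_{\PP^1}(\sum a_j)$, blown up at the points $x_{jk}$ with $j\geq1$. Such
surfaces are familiar from the theory of Higgs bundles, see e.g. \cite{DDP}. We
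use the same letter for a curve and for its strict transform in $S$.

\begin{lm}\label{curves}
Let $\m$ be a Simpson type and $C=\{F=0\}$ a curve of type $(\m,\lambda)$.

1) The multiplicity at $x_{jk}$ is exactly $m_{jk}$. On each branch of $C$
through $x_{jk}$ the form $\eta-\lambda_{jk}dt/(t-a_j)$ is a regular section of
$t^*\Omega^1_{\PP^1}$. On the branches which are not above a pole, $\eta$ itself
is such a section.

2) If $F'$ is a monic factor of $F$, then $\bb\cdot\lambda=0$ for some type
$\bb\leq\m$ of rank $\deg_\xi F'$, and $F'$ defines a curve of type
$(\bb,\lambda)$. The first assertion also holds for specializations of $F$ in
which some of the $x_{jk}$ coincide.

3) On $S$ one has $C^2=n-\kappa$ and $p_a(C)=1-\kappa/2$. If $C=C'+C''$ with
curves of types $\bb$ and $\cc$, then $C'\cdot C''=-(\bb,\cc)$.

4) If $K=\C(V)$ and $\lambda:V\to\h$ is a linear surjection, then $C$ is
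absolutely irreducible and $\kappa\leq2$.
\end{lm}

{\em Proof.} The polynomial $F(a_j,\xi)$ has degree $n$ and vanishes to order at
least $m_{jk}$ at $x_{jk}$. So this order and the multiplicity both equal
$m_{jk}$, and the fibre $t=a_j$ is not in the tangent cone. Hence
$(\xi-\xi(x_{jk}))/(t-a_j)$ is regular on each branch, which gives 1).

Define $\bb$ by the roots of the $F'(a_j,\xi)$. The residue theorem for the trace
of $\eta$ from $\{F'=0\}$ gives $\bb\cdot\lambda=0$. The multiplicities of $F'$
and $F/F'$ at $x_{jk}$ are at most $b_{jk}$ and $m_{jk}-b_{jk}$, and their sum is
$m_{jk}$. This gives 2).

Before blowing up, curves of degrees $n'$ and $n''$ in $\xi$ have intersection
number $(p-1)n'n''$, and the arithmetic genus of $C$ is $(p-1)n(n-1)/2-n+1$.
Subtracting the contributions of the $x_{jk}$, $j\geq1$, gives 3).

In 4) the only linear relations between the $\lambda_{jk}$ are the multiples of
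$\m$. Since $m_{01}=1$, no $\bb$ with $0<\bb<\m$ is such a multiple. So $C$ is
absolutely irreducible, and $p_a(C)\geq0$.~~~$\Box$\\

We use the following standard properties of logarithmic forms, see \cite{De2}.
They are closed and form a $\C$-vector space containing all $dg/g$. They are
preserved by traces, and by pull-back under maps whose image is not contained in
the polar set. Their residues are constants, and they are regular along a divisor
where the residue is zero. The divisor of residues is numerically trivial.

We also use Zariski's lemma. On a smooth surface fibred over a curve with
connected fibres, a divisor supported in fibres and orthogonal to all their
components is a linear combination of whole fibres.

\subsection{The limit of a system with large exponents}

A {\em module} over $K(t)$ is a finite dimensional vector space with a
$K$-linear connection $\nabla=d+A\,dt$. It has {\em type} $(\m,\lambda)$ if
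$\lambda_{jk}-\lambda_{jl}\notin\Z$ for $k\neq l$, and if it extends to a bundle
on $\PP^1_K$ on which $\nabla$ is logarithmic with poles only at the $a_j$, the
residue at $a_j$ being diagonalizable with eigenvalues $\lambda_{jk}$ of
multiplicities $m_{jk}$. This bundle is unique, and its existence depends only on
$\lambda$ modulo $\Z^J$. For $K=\C$ the condition means that the module is
regular, with monodromy of type $\m$ and eigenvalues $\exp(-2\pi i\lambda_{jk})$,
see \cite{De1}.

Let $K=\C(V)$. The {\em degree} of an element of $K(t)$ means its degree in
$\mu$. The elements of degree $\leq0$ form a discrete valuation ring ${\cal O}$
with uniformizer $\hbar=1/\mu_1$. Call a module {\em moderate} if it contains an
${\cal O}$-lattice stable under $\hbar\nabla_{d/dt}$. In a basis of the lattice,
$A$ has degree $\leq1$. Let $A_1$ be its homogeneous term of degree $1$. We call
$F=\det(\xi-QA_1)$ the {\em limit polynomial}.

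\begin{lm}\label{limit}
Let $\m$ be a Simpson type, $\lambda:V\to\h$ a linear surjection, and
$\lambda^0\in\h$. Let $N$ be a module over $\overline K(t)$ of type
$(\m,\lambda^0+\lambda)$ which is isomorphic to all its conjugates over $K$.

1) $N$ comes from a module $N_0$ over $K(t)$ of the same type.

2) If $N_0$ is moderate, then its limit polynomial defines a curve of type
$(\m,\lambda)$.
\end{lm}

{\em Proof.} A proper submodule would give $\bb\cdot(\lambda^0+\lambda)\in\Z$
with $0<\bb<\m$, which is impossible. So $N$ is irreducible and its automorphisms
are scalars. Choose an eigenvector $v$ for one of the (simple) eigenvalues of the
residue at $a_0$. The pair $(N,v)$ has exactly one isomorphism to each of its
conjugates. These isomorphisms form a Galois descent datum, which gives 1).

Put ${\cal O}_K={\cal O}\cap K$. The bundle on $\PP^1_K$ and the
${\cal O}$-lattice define a reflexive coherent sheaf ${\cal E}$ on the regular
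two-dimensional scheme $\PP^1_{{\cal O}_K}$. It is locally free. The operator
$\hbar\nabla$ maps it to ${\cal E}\otimes\Omega^1(\sum a_j)$, because this is
true in codimension one. The residue of $\hbar\nabla$ at $a_j$ has eigenvalues
$\hbar(\lambda^0_{jk}+\lambda_{jk})$, whose differences are units. So it is
diagonalizable over ${\cal O}_K$.

Modulo $\hbar$ we get a linear operator whose residues are diagonalizable with
multiplicities $m_{jk}$. A determinant vanishes to order at least $m$ at a point
where the matrix has corank $m$. After rescaling $\xi$ by $\mu_1$ this gives
2).~~~$\Box$

\begin{lm}\label{periodic}
Let $W$ be a smooth irreducible variety over an algebraically closed subfield of
$\C$, with function field $L$. Let $\Lambda$ be a group of automorphisms of $W$,
and $\Gamma$ the group of all their extensions to $\overline L$. Let ${\cal N}$
be a finite $\Gamma$-stable set of isomorphism classes of modules over
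$\overline L(t)$. Then there is a finite extension $L'/L$, with
$\Lambda$-invariant branch locus in $W$, such that ${\rm Gal}(\overline L/L')$
acts trivially on ${\cal N}$.
\end{lm}

{\em Proof.} The kernel of the action of ${\rm Gal}(\overline L/L)$ on
${\cal N}$ is open, and it is normal in $\Gamma$. Its fixed field $L'$ is
therefore finite over $L$ and stable under $\Gamma$.~~~$\Box$

\section{Proofs of the propositions\label{proofs}}

\subsection{Proof of Proposition~\protect\ref{key}}

For $n=1$ one has $\kappa=2$. Let $n\geq2$ and assume the proposition for smaller
ranks.

$1^0$. {\em $F$ is a polynomial in $\mu$.} Let $h\in\C[V]$ be irreducible.
Consider a divisor of $K(C)$ above $\PP^1\times\{h=0\}$, with ramification index
$e$. At its general point, local coordinates are given by $h^{1/e}$, $t$ and
$r-1$ functions of $\mu$. So the vector field $\partial/\partial t$ is regular
there and tangent to the divisor. Its contractions with the $\omega_\nu$ are
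therefore regular, and by (\ref{eta}) so is $\xi$. Hence $F$ has no pole along
$h=0$.

For $u\in V$ put $\omega_u=\sum u_\nu\omega_\nu$. Take residues in (\ref{eta}) at
a place of $C$ over $K$ and compare the coefficients of the $\mu_\nu$. At a place
above $x_{jk}$ the residue of $\omega_u$ is $\lambda_{jk}(u)$ times the order of
$t-a_j$. At all other places it is zero. Denote by $P_k$ the unique place above
$x_{0k}$; the function $t-a_0$ is a local parameter there.

$2^0$. {\em $F$ becomes reducible over the function field of some irreducible
hypersurface $H\subset V$.} Suppose not. Let $X$ be the normalization of
$\PP^1\times\PP^r$ in $K(C)$, where $\PP^r\supset V$. Above each divisor
$\PP^1\times H$ there is exactly one divisor of $X$, and it is unramified. By
homogeneity this holds for the hyperplane at infinity too.

Choose $u$ with $\lambda(u)=\ee_{01}-\ee_{02}$. Subtract from $\omega_u$ a
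combination of forms $dh/h$ so that the resulting form $\omega$ has no pole above
any $H\subset V$. The trace of $\omega$ to $\PP^1\times\PP^r$ can have a residue
only along the hyperplane at infinity, so this residue vanishes as well. Thus the
divisor of residues of $\omega$ on $X$ is $P_1-P_2$.

Let $X\to B\to\PP^1$ be the Stein factorization of $t$. Let $X_\ell$ be the part
of $X$ above a general line $\ell\subset\PP^r$. By Bertini's theorems it is a
normal surface and $X_\ell\to B$ has connected fibres. On a resolution of
$X_\ell$ the divisor of residues of $\omega$ is $P_1-P_2$ plus exceptional
curves. It is numerically trivial and lies in fibres over $B$. By Zariski's lemma
it is a combination of whole fibres. So the fibre which contains $P_1$ contains
no other $P_k$. Consequently the normalization of $C$ has degree one over $B_K$,
i.e. $K(C)=K(B)$.

For general complex $\mu$ the form $\eta$ is now a meromorphic form on the fixed
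curve $B$. It satisfies the conditions of Lemma~\ref{curves}, 1) with the
exponents $\lambda(\mu)$. These conditions are linear in the pair (form,
exponents), and the vectors $\lambda(\mu)$ span $\h$. So some form on $B$
satisfies them with the exponents $\ee_{01}-\ee_{02}$. It is a non-zero section
of $t^*(\Omega^1_{\PP^1}(a_0))$, a line bundle of degree $-n$. This is a
contradiction.

$3^0$. {\em The two factors are rigid.} Write $F|_H=F'F''$ with monic factors of
degrees $n'\geq n''\geq1$. By Lemma~\ref{curves}, 2) there is a decomposition
$\m=\bb+\cc$ into types of ranks $n',n''$ with $\bb\cdot\lambda=0$ on $H$. Hence
$H$ is the hyperplane defined by this equation. The linear relations between the
$\lambda_{jk}$ on $H$ are the combinations of $\bb$ and $\cc$. Number the
exponents at $a_0$ so that $b_{0k}=1$ for $k\leq n'$ and $c_{0k}=1$ for $k>n'$.

The points $x_{jk}$ remain distinct over $\C(H)$. Indeed, let
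$\ee_{jk}-\ee_{jl}=x\bb+y\cc$ with $k\neq l$. Then $xn'+yn''=0$, so $xy\neq0$ and
all $n$ coordinates at the pole $a_0$ are non-zero. This forces $n=2$, $j=0$, and
the equality of $\bb$ and $\cc$ at all other poles. But then $\kappa=6$, contrary
to Lemma~\ref{curves}, 4).

So $F'$ and $F''$ define curves $C'$ and $C''$ over $\C(H)$, of types $\bb$ and
$\cc$. Omit the zero entries of $\bb$ when forming $\h(\bb)$. The projection
$H\to\h(\bb)$ is surjective, because $\lambda_{0n}$ does not occur in $\bb$ and
can be used to solve $\cc\cdot\lambda=0$. In the same way $H\to\h(\cc)$ is
surjective. In particular $C'$ and $C''$ are absolutely irreducible. They are
distinct, so the corresponding divisors of $X$ are unramified over
$\PP^1\times H$.

Let $h$ be a linear equation of $H$. Subtract multiples of $dh/h$ from the
$\omega_\nu$ to make them regular along the divisor corresponding to $C'$, and
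restrict them to it. Relation (\ref{eta}) is preserved. Hence $C'$ is a family
with linear periods over $H$, and so is $C''$. By induction
$\kappa(\bb)=\kappa(\cc)=2$. Thus $C'$ and $C''$ are smooth rational curves on
$S$, and
\begin{equation}\label{kappa}
\kappa(\m)=4-2d,\qquad d=C'\cdot C''.
\end{equation}
Here $d>0$, since a specialization of the irreducible curve $C$ is connected. It
remains to show that $d=1$. We use the following lemma, proved in
Subsection~\ref{prmeet}.

\begin{lm}\label{meet}
1) The curves $C'$ and $C''$ meet transversally, in $d$ points.

2) If $d>1$, then none of these points is rational over $\C(H)$.

3) There are two points $P,\tilde P$ of $C'\setminus C''$, lying above points
$x_{jk}$ with $m_{jk}=1$, with the following property. Let $z$ be a function on
$C'$ with divisor $P-\tilde P$. For any two distinct points $q,q'$ of
$C'\cap C''$, the algebraic function $z(q)/z(q')$ on $H$ is not constant.
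\end{lm}

$4^0$. {\em The points of intersection which are smoothed.} Consider the family
of curves $C\subset S$ over a small ball around a general point of $H$. At each
point of $C'\cap C''$ the total space has a local equation $xy=0$ or $xy=h^s$,
$s\geq1$. Let $\Xi$ be the set of points of the second kind. It is not empty, for
otherwise the nearby curves would be reducible. It is stable under the Galois
group of $\C(H)$, since its complement consists of the specializations of the
singular points of $C$.

Separate the branches at the points of the first kind, and resolve the others by
chains of rational curves. The total space becomes smooth. Its part above $H$ is
a reduced normal crossing divisor whose components are $\PP^1$-bundles.

Choose $u$ so that $\lambda(u)$ has the entries $1$ and $-1$ at the indices of
$P$ and $\tilde P$, and zeros elsewhere. The divisor of residues of $\omega_u$ is
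$P-\tilde P+R$, with $R$ supported above $H$. It has degree zero on each
component of a fibre, and so does $P-\tilde P$. By Zariski's lemma $R$ is a
multiple of the divisor of $h$. Subtracting a multiple of $dh/h$ we get a form
$\omega$ whose only poles are $P$ and $\tilde P$.

On each $\PP^1$-bundle other than that of $C'$, the form $\omega$ is holomorphic,
hence is the pull-back of a form on the base $H$. These bundles have connected
union, so the form on the base is the same for all of them. On the bundle of $C'$
the form $\omega-dz/z$ is also a pull-back from the base. Restricting to the
sections $q\in\Xi$ we see that $d\log z(q)$ does not depend on $q\in\Xi$.

By Lemma~\ref{meet}, 3) the set $\Xi$ is a single point. This point is then
rational over $\C(H)$, so $d=1$ by Lemma~\ref{meet}, 2). Now (\ref{kappa}) gives
$\kappa=2$.~~~$\Box$

\subsection{Proof of Lemma~\protect\ref{meet}\label{prmeet}}

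$1^0$. Let $n=2$. The curves $C'$ and $C''$ are graphs of two forms on $\PP^1$.
Let $D$ be the sum of the poles at which $\bb$ and $\cc$ differ. The difference
of the two forms is the generic section of $\Omega^1_{\PP^1}(D)$, a line bundle
of degree $d$, and $C'\cap C''$ is its scheme of zeros. So the points of
intersection are the roots of the generic polynomial of degree $d$. All three
assertions follow, with $P,\tilde P$ above any two points of $D$.

$2^0$. Let $n\geq3$, so that $n'\geq2$. There is only one curve of type
$(\bb,\lambda)$. Indeed, a second one would meet $C'$ in the $n'$ points
$x_{01},\ldots ,x_{0n'}$, whereas $(C')^2=n'-2$. The same holds for $C''$. Hence
each of the two curves is defined over the field generated by its own exponents,
and is unchanged when its exponents at $a_0$ are permuted.

Let $K_1\subset\C(H)$ be generated over $\C$ by all the $\lambda_{jk}$. Since
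$\C(H)$ is purely transcendental over $K_1$, we may work over $K_1$. Let $K_0$ be
generated by all the $\lambda_{jk}$ except $\lambda_{01},\ldots ,\lambda_{0n'}$.
The only relation between the latter over $K_0$ prescribes their sum. Let
$K_2\subset K_1$ be the fixed field of the group permuting them. The surface $S$,
the curve $C''$ and the divisor class of $C'$ are defined over $K_0$.

The surface $S$ is rational and $C'$ is a smooth rational curve with
$(C')^2=n'-2\geq0$. So the linear system $|C'|$ has dimension $n'-1$ and no base
points. The point of $|C'|$ given by $C'$ has residue field $K_2$, of
transcendence degree $n'-1$ over $K_0$. It is therefore the generic point.

The variety of pairs $(q,D)\in C''\times|C'|$ with $q\in D$ is a projective
bundle over $C''$, hence is integral. Its generic fibre over $|C'|$ is
$C'\cap C''$. So $C'\cap C''$ is the spectrum of a field of degree $d$ over
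$K_2$. This proves 1).

$3^0$. Specialize to $\lambda_{01}=\lambda_{02}$. This does not affect $K_0$, $S$
or $C''$. Let $C_1$ be the specialization of $C'$, and $P_*$ the common
specialization of $P_1$ and $P_2$.

The curve $C_1$ is absolutely irreducible. Indeed, a proper factor would give an
integer vector $x\bb+y(\ee_{01}-\ee_{02})$ with $0<x<1$. If $n'\geq3$, its
coordinate of index $(0,3)$ is not an integer. If $n'=2$, then $x=1/2$ and all
$b_{jk}$ with $j\geq1$ are even, so $\kappa(\bb)=6$, which is false. Since
$p_a(C_1)=0$, the curve $C_1$ is smooth. It is tangent at $P_*$ to the fibre
$t=a_0$.

Moreover $P_*\notin C''$. For $n'\geq3$ this holds because $\lambda_{01}$ is
still transcendental over $K_0$. For $n'=2$, an equality
$\lambda_{01}=\lambda_{0l}$ with $l>2$ would make
$2\lambda_{0l}+\sum_{j\geq1}\sum_k b_{jk}\lambda_{jk}$ a multiple of
$\cc\cdot\lambda$, and again all $b_{jk}$ with $j\geq1$ would be even.

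Take $P=P_1$ and $\tilde P=P_2$. Under the specialization these two points merge
on a smooth rational curve, while $q$ and $q'$ stay away from them. So the
cross-ratio $z(q)/z(q')$ specializes to $1$. It is not equal to $1$ when
$q\neq q'$, hence it is not constant. This proves 3).

$4^0$. Suppose that $d>1$ and that a point $q\in C'\cap C''$ is rational over
$K_1$. By $2^0$ it is not rational over $K_2$. So some transposition moves it,
say the one exchanging $\lambda_{01}$ and $\lambda_{02}$. The point $q$ and its
image have the same specialization at $\lambda_{01}=\lambda_{02}$. Hence $C_1$ is
tangent to $C''$ at a point $q_*$, and $q_*\neq P_*$. We show that this is
impossible.

Let $n'\geq3$. The curve $C_1$ depends on $n'-2$ independent parameters over
$K_0$. Differentiating its equation with respect to them gives $n'-2$ linearly
independent sections of its normal bundle. They all vanish at $P_*$ and $q_*$,
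because these are points of tangency with curves defined over $K_0$. But the
normal bundle has degree $n'-2$, so its sections vanishing at two given points
form a space of dimension $n'-3$. This is a contradiction.

Let $n'=2$, so that $n''\leq2$. We claim that there are two indices $(j,k)$ with
$c_{jk}=1$ and $b_{jk}=0$. For $n''=2$ take $(0,3)$ and $(0,4)$. For $n''=1$ one
of them is $(0,3)$. Since $\kappa(\bb)=2$, the non-zero entries of $\bb$ are
$1,1$ at exactly two of the poles $a_1,\ldots ,a_p$, and $2$ at the others. If
there were no second index, we would get $d=2(p-1)-2-2(p-2)=0$.

Vary these two exponents, keeping their sum and all other exponents fixed. The
curve $C_1$ does not move. If one of the two points was blown up, blow it down;
it does not lie on $C_1$. On the resulting fixed surface $C''$ is a smooth
rational curve of self-intersection zero. It is therefore the generic member of a
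pencil without base points. By Bertini's theorem it is transversal to $C_1$. This
contradiction proves 2).~~~$\Box$

\subsection{Proof of Proposition~\protect\ref{euler}}

$1^0$. We may fix $q$ and assume that $Y$ is connected. After shrinking $U$,
choose a smooth projective compactification $\overline Y\to\PP^1$ whose boundary
$\Delta$ has simple normal crossings, and such that $\overline Y$ and the strata
of $\Delta$ are smooth over $U$. The hypothesis depends only on the topology of
$Y\to U\subset\Sigma$. Spreading out and specializing, we may assume that all
these data, including the $a_j$, are defined over $\Qb$.

Let ${\cal G}$ be the product of $\C^J$ with the group of line bundles on
$\overline Y$ with an integrable connection logarithmic along $\Delta$. Its
identity component is an extension of ${\rm Pic}^0(\overline Y)$ by the vector
group $H^0(\Omega^1(\log\Delta))\times\C^J$. Monodromy and the exponential define
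a covering homomorphism
\[ \varepsilon:{\cal G}\to{\cal T}={\rm Hom}(\pi_1(Y),\C^*)\times(\C^*)^J .\]
Its kernel consists of the pairs formed by $({\cal O}_{\overline Y}(D),d)$, with
$D$ supported on $\Delta$, and a vector of $\Z^J$.

We need the following theorem of Budur and Wang \cite{BW}, applied to
$Y\times(\C^*)^J$. It extends a theorem of Simpson \cite{Si2}, whose method we
follow in $2^0$. {\em If $W\subset{\cal G}$ and $Z_1\subset{\cal T}$ are
irreducible closed subvarieties over $\Qb$ of the same dimension, and
$\varepsilon(W)\subset Z_1$, then $Z_1$ is a torsion translate of a subtorus.}

$2^0$. Let $Z\subset{\cal T}$ be the set of pairs $({\cal L},\sigma)$ such that
$R^q\pi_*{\cal L}$ has an irreducible subquotient which extends to $\Sigma$ and
has type $\m$ and eigenvalues $\sigma$. The cohomology of a fibre and its
monodromy are computed by a finite free complex and chain maps over
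$\Z[H_1(Y,\Z)]$. So $Z$ is constructible and defined over $\mathbf{Q}$, by
Chevalley's theorem.

For $x\in{\cal G}$ let ${\cal H}_x$ be the $q$-th relative de Rham cohomology of
the corresponding connection on $Y$, with its Gauss-Manin connection. Let
$\lambda(x)\in\C^J$ be the second component of $x$. By the regularity and
comparison theorems of \cite{De1}, $\varepsilon(x)\in Z$ if and only if
${\cal H}_x$ has a composition factor of type $(\m,\lambda(x))$. Hence
$\varepsilon^{-1}(Z)$ is stable under ${\rm Aut}(\C/\Qb)$.

Let $Z_1$ be an irreducible component of $\overline Z$. Take $x$ such that
$\varepsilon(x)$ lies in $Z\cap Z_1$ and in no other component. Let $W$ be the
smallest closed subvariety over $\Qb$ containing $x$. The conjugates of $x$ are
dense in $W$ for the usual topology, so $\varepsilon(W)\subset\overline Z$. Since
$W$ is irreducible, $\varepsilon(W)\subset Z_1$. There are only countably many
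possible $W$, so we can choose $x$ with $\dim W=\dim Z_1$. By $1^0$, $Z_1$ is a
torsion translate of a subtorus. Then $W$ is a connected component of
$\varepsilon^{-1}(Z_1)$, hence a coset of a connected algebraic subgroup $G$.

The image of $Z_1$ in $(\C^*)^J$ is a torsion coset in the torus
$T=\{\prod\sigma_{jk}^{m_{jk}}=1\}$. It is invariant under twists by local
systems of rank one on $\Sigma$. Suppose that it is not $T$. Then a character
$\mathbf{f}\in\Z^J\setminus\Z\m$ equals $1$ on it. By invariance under twists,
$\rho=\sum_kf_{jk}$ does not depend on $j$. So $n\mathbf{f}-\rho\m$ is a
non-trivial relation between the ratios of eigenvalues.

If this happened for every component, the conclusion of Theorem~\ref{uniform}
would hold. We can therefore choose $Z_1$ mapping onto $T$. Translating $x$ by a
vector of $\Z^J$, we get $\lambda(W)=\h$.

$3^0$. Put $\Lambda=G\cap\ker\varepsilon$. The torus $G/\Lambda$ maps onto $T$,
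so $\lambda(\Lambda)$ has finite index in $\h\cap\Z^J$. Let $G_1$ be the identity
component of the Zariski closure of $\Lambda$, and
\[ V=G_1\cap\big(H^0(\Omega^1(\log\Delta))\times\C^J\big).\]
Then $\lambda(G_1)=\h$ and $G_1/V$ is an abelian variety. Hence
$\lambda:V\to\h$ is a linear surjection.

Let $L=\Qb(W)$. The Gauss-Manin module at the generic point of $W$ is unchanged,
up to isomorphism, by translations from $\Lambda$. Apply Lemma~\ref{periodic} to
the set of its composition factors over $\overline L(t)$. The branch locus of
$L'$ is invariant under $\Lambda$, hence under $V$. It does not contain the
generic point $x$, so it is disjoint from $x+V$. Since $x+V$ is simply connected,
the embedding $L\to K=\C(V)$ given by the point $x+\mu$ extends to $L'$.

Let ${\cal H}$ be the Gauss-Manin module over $K(t)$ at the point $x+\mu$. We
have shown that over $\overline K(t)$ it has a composition factor of type
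$(\m,\lambda(x)+\lambda(\mu))$ which is isomorphic to all its conjugates. By
Lemma~\ref{limit}, 1) this factor comes from a module $N_0$ over $K(t)$. The
latter is a composition factor of ${\cal H}$.

$4^0$. We compute the limit of $N_0$ by an algebraic form of the method of
stationary phase. The connection at $x+\mu$ has the form
$\nabla_x+\sum\mu_\nu\theta_\nu$ on a fixed line bundle, where the $\theta_\nu$
are logarithmic forms on $\overline Y$. After twisting the bundle by a multiple
of $\Delta$, no residue is a positive integer. Then ${\cal H}$ is the
hypercohomology of the relative logarithmic de Rham complex, see \cite{De1}.

Multiply the differential of this complex by $\hbar$. The complex is now defined
over ${\cal O}$, and its $q$-th hypercohomology ${\cal H}_{\cal O}$ is finitely
generated. The absolute logarithmic complex is an extension of the relative one
by $dt\wedge{}$(the relative one). The connecting map of this extension is $\hbar$
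times the Gauss-Manin connection, and it acts on ${\cal H}_{\cal O}$. So
${\cal H}$ and its subquotient $N_0$ are moderate. By Lemma~\ref{limit}, 2) the
limit polynomial of $N_0$ defines a curve $C$ of type $(\m,\lambda)$.

Modulo $\hbar$ the two complexes become Koszul complexes of the form
$\theta=\sum(\mu_\nu/\mu_1)\theta_\nu$. The space
${\cal H}_{\cal O}/\hbar{\cal H}_{\cal O}$ embeds into the hypercohomology of the
relative Koszul complex, and the reduction of the induced lattice of $N_0$ is a
subquotient of it. So $y=\xi/(\mu_1Q)$ is an eigenvalue of the connecting map for
the Koszul complexes.

Extend scalars to contain $y$. Replacing $\theta$ by $\theta-y\,dt$ subtracts $y$
from the connecting map. Hence the absolute Koszul complex of $\theta-y\,dt$ is
not exact, and this section of $\Omega^1(\log\Delta)$ has a zero. Thus there is a
point $\gamma$ of $\overline Y$ above $t$, with values in a finite extension $E$
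of $K(C)$, at which $\sum\mu_\nu\theta_\nu=\eta$.

If $\gamma$ lies on a component of $\Delta$, then $\sum\mu_\nu\theta_\nu$ has
residue zero along it. The $\mu_\nu$ are linearly independent over $\C$, so every
$\theta_\nu$ has residue zero along it. Thus the $\theta_\nu$ are regular at
$\gamma$. The forms $\gamma^*\theta_\nu$ of $E$ are logarithmic, and
$\eta=\sum\mu_\nu\gamma^*\theta_\nu$. Taking traces to $K(C)$ and dividing by the
degree gives (\ref{eta}).~~~$\Box$

\subsection{Proof of Proposition~\protect\ref{shift}}

$1^0$. Choose a countable algebraically closed field $k_0\subset\C$ over which
the family is defined, and put $L=k_0(\h)$. A very general $\lambda^0$ embeds
$\overline L$ into $\C$. By hypothesis, the generic member of the family has a
finite orbit under the automorphisms of $\overline L$ which extend integer
translations of $\h$.

Apply Lemma~\ref{periodic} to this orbit. The branch locus is invariant under a
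Zariski dense lattice, so it is empty, and $L'=L$. Put $V=\h$ and $K=\C(V)$. By
Lemma~\ref{limit}, 1) the generic member comes from a module $N_0$ over $K(t)$.
For $u$ in a subgroup $\Lambda$ of finite index in $\h\cap\Z^J$, the translate
$\tau_uN_0$ is isomorphic to $N_0$ over $\overline K(t)$.

$2^0$. Choose a cyclic vector. Let $\partial^n+\sum\psi_l\partial^{n-l}$, with
$\partial=d/dt$, be the corresponding operator. Let $a$ be the largest of $1$ and
the numbers $(\deg\psi_l)/l$. Rescaling the cyclic basis by powers of $\hbar^a$
gives a matrix $A$ of degree $\leq a$. If $a>1$, then its term $A_a$ of degree
$a$ is not nilpotent.

We work in the algebraically closed field of Puiseux series in $\hbar$. Its
elements are sums of algebraic functions of $(t,\mu)$, homogeneous in $\mu$, of
decreasing degrees. The translation $\tau_u$ acts on it by Taylor's formula and
preserves leading terms. The derivation $\partial$ does not raise degrees.

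By the formal splitting lemma (see \cite{Wa}, Chapter VII), over this field $N_0$
is a direct sum of blocks $N_y$, one for each eigenvalue $y$ of $A_a$. The term
of degree $a$ of the matrix of $N_y$ has $y$ as its only eigenvalue. Comparing
leading terms shows that there is no non-zero map $\tau_uN_y\to N_{y'}$ for
$y\neq y'$. Hence $\tau_uN_y\simeq N_y$ for $u\in\Lambda$.

Let $w$ be the trace of the matrix of $N_y$ and $s$ the rank of $N_y$. Taking
determinants of these isomorphisms gives
\begin{equation}\label{det}
\tau_uw-w=\partial g_u/g_u
\end{equation}
for some series $g_u\neq0$. The right-hand side has degree $\leq0$. The term of
degree $a-1$ on the left is $s\,\partial_uy$, where $\partial_u$ is the
derivative in the direction $u$.

$3^0$. If $a>1$, then $\partial_uy=0$ for all $u\in\Lambda$. Euler's identity
gives $y=0$ for every eigenvalue $y$, a contradiction. So $a=1$ and $N_0$ is
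moderate. By Lemma~\ref{limit}, 2) its limit polynomial defines a curve $C$ of
type $(\m,\lambda)$, with $\eta=y\,dt$.

Choose the coordinates $\mu_\nu$ dual to a basis $u_\nu$ of $\Lambda$. Let
$g_\nu$ be the leading term of $g_{u_\nu}$; it is algebraic over $K(t)$. The
terms of degree zero in (\ref{det}) and Euler's identity give
\[ y=\sum_\nu\mu_\nu\,\partial_{u_\nu}y
=\frac1s\sum_\nu\mu_\nu\,\frac{\partial g_\nu}{g_\nu}. \]
Taking normalized traces of the forms $dg_\nu/(sg_\nu)$ to $K(C)$ gives
(\ref{eta}).~~~$\Box$

\begin{thebibliography}{HOSY2}

\bibitem[BW]{BW} N. Budur, B. Wang, Cohomology jump loci of quasi-projective
varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 227--236.

\bibitem[CBH]{CBH} W. Crawley-Boevey, A. Hubery, The Deligne-Simpson problem,
arXiv:2509.11998.

\bibitem[CBS]{CBS} W. Crawley-Boevey, P. Shaw, Multiplicative preprojective
algebras, middle convolution and the Deligne-Simpson problem, Adv. Math. 201
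(2006), 180--208.

\bibitem[De1]{De1} P. Deligne, \'Equations diff\'erentielles \`a points
singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[De2]{De2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40
(1971), 5--57.

\bibitem[DDP]{DDP} D.-E. Diaconescu, R. Donagi, T. Pantev, BPS states, torus
links and wild character varieties, Comm. Math. Phys. 359 (2018), 1027--1078.

\bibitem[Ha]{Ha} Y. Haraoka, Integral representations of solutions of
differential equations free from accessory parameters, Adv. Math. 169 (2002),
187--240.

\bibitem[HOSY1]{HOSY1} Y. Haraoka, H. Ochiai, T. Sasaki, M. Yoshida, Fuchsian
differential equations of order $3,\ldots ,6$ with three singular points and an
accessory parameter, arXiv:2307.01358.

\bibitem[HOSY2]{HOSY2} Y. Haraoka, H. Ochiai, T. Sasaki, M. Yoshida, Shift
operators of the Dotsenko-Fateev equation and its higher order versions,
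arXiv:2111.11192.

\bibitem[Kap]{Kap} M. Kapranov, A characterization of $A$-discriminantal
hypersurfaces in terms of the logarithmic Gauss map, Math. Ann. 290 (1991),
277--285.

\bibitem[Ka]{Ka} N. Katz, Rigid local systems, Ann. of Math. Studies 139,
Princeton University Press, 1996.

\bibitem[Ko]{Ko} V. P. Kostov, On the weak Deligne-Simpson problem for index of
rigidity 2, with an appendix by O. Gabber, arXiv preprint, 2002.

\bibitem[LL]{LL} A. Landesman, D. Litt, Geometric local systems on very general
curves and isomonodromy, arXiv:2202.00039.

\bibitem[Os]{Os} T. Oshima, Fractional calculus of Weyl algebra and Fuchsian
differential equations, MSJ Memoirs 28, 2012.

\bibitem[Sh]{Sh} C. Shu, The tame Deligne-Simpson problem, arXiv:2509.11841.

\bibitem[Si1]{Si1} C. Simpson, Products of matrices, Canadian Math. Soc. Conf.
Proc. 12 (1992), 157--185.

\bibitem[Si2]{Si2} C. Simpson, Subspaces of moduli spaces of rank one local
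systems, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993), 361--401.

\bibitem[Wa]{Wa} W. Wasow, Asymptotic expansions for ordinary differential
equations, Interscience, 1965.

\end{thebibliography}
\end{document}
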